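\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\ol}{\overline}
\newcommand{\can}{\operatorname{can}}
\newcommand{\POM}{\mathbf{POM}}
\newcommand{\T}{\mathcal T}

\title[Graded classification for graphs with disjoint cycles]{A short proof of the Graded Classification Conjecture for graphs with disjoint cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the countable graphs which have finitely many sinks, infinite emitters and cycles, whose cycles are disjoint, and in which every infinite path ends in a cycle. A theorem of Va\v s states that the pointed graded Grothendieck group classifies their Leavitt path algebras up to graded $*$-isomorphism, and that every isomorphism of the invariants is realized by finitely many graph operations. We give a short proof which works in the boundary path space and uses no induction on a composition series. Its ingredients are a back-and-forth argument, the Cantor--Bendixson rank and Riesz interpolation. Two kinds of graph operations suffice. We use them to amend the construction of the canonical forms which appear in the theorem, and we show by an example that an amendment is necessary.
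\end{abstract}

\maketitle

\section{Introduction}

The Leavitt path algebra $L_K(E)$ of a graph $E$ over a field $K$ carries a $\mathbb Z$-grading. Shifting the grading makes the infinite cyclic group $\Gamma=\langle t\rangle$ act on the graded Grothendieck group of $L_K(E)$ and on its positive cone $M_E^\Gamma$. Hazrat's Graded Classification Conjecture (GCC) \cite{Hazrat} predicts that, for finite graphs, $M_E^\Gamma$ and the class of the identity determine $L_K(E)$ as a graded algebra. When there is no identity, its role is taken by a generating interval $D_E\subseteq M_E^\Gamma$.

\subsection{Earlier work}
The conjecture was verified for polycephaly graphs in \cite{Hazrat}, and for further classes in \cite{HV} and \cite{ER}. Morphisms of the invariants lift to graded homomorphisms by \cite{Arnone} and \cite{VasFull}. A recent preprint of Bilich and Dor-On \cite{BD} shows that the GCC is false for general finite graphs. For the unpointed problem on graphs with disjoint cycles, see \cite{ADN}.

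Our subject is the main result of Va\v s \cite[Theorem 5.4]{Vas}. It concerns the countable \emph{composition S-NE graphs}. As described in the abstract and in Section 3.1 of \cite{Vas}, these are the graphs in the first sentence of our abstract. For two such graphs $E$ and $F$, it asserts that the following are equivalent.
\begin{enumerate}
\item There is an isomorphism $f:(M_E^\Gamma,D_E)\to(M_F^\Gamma,D_F)$.
\item Some canonical forms of $E$ and $F$ are isomorphic.
\item The algebras $L_K(E)$ and $L_K(F)$ are graded $*$-isomorphic.
\end{enumerate}
It also asserts that every $f$ as in (1) is induced by the operations leading to the canonical forms together with a graph isomorphism. The argument in \cite{Vas}, the only one we know of, is an induction on the length of a composition series. It treats separately the four ways in which a cycle or an infinite emitter can connect to a cycle or a sink, and it brings each connection to a minimal form.

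\subsection{The main result}
Theorem \ref{main} proves these assertions for all countable composition S-NE graphs, over any field with any involution. It differs from \cite[Theorem 5.4]{Vas} in one respect, namely the recipe for the canonical forms. As in \cite{Vas}, our canonical forms consist of cycles, spines and tails, and they are reached by finitely many explicit operations. However, we impose no minimality conditions, and we use one operation, \emph{retiling}, in place of path rearrangements, in-split plus moves and cuts.

Some change is unavoidable: if the recipe of \cite{Vas} is followed literally, then (1) does not imply (2), even for graphs with at most six vertices (Example \ref{counter}). Corollary \ref{anyform} shows in what sense the canonical graphs of \cite{Vas} can still be used.

\subsection{The method}
Every compact open set $U$ of boundary paths has a class $[U]\in M_E^\Gamma$. A back-and-forth argument realizes $f$ by a homeomorphism $h$ of the boundary path spaces such that $[hU]=f[U]$. These spaces are countable, and the Cantor--Bendixson rank shows that $h$ pairs up the sinks, infinite emitters and cycles of the two graphs. By Riesz interpolation, we can out-split the graphs until $f$ matches the classes of the paired vertices. At that point, a tiling of one space can be carried over to the other, and the two tilings describe the same canonical form.

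The back-and-forth argument is Vaught's, in the form for monoid-valued measures developed by Dobbertin \cite{Dobbertin}; compare also Krieger \cite{Krieger}. Viewing out-splits as refinements of a partition goes back to Williams \cite{Williams}. Spines and tails are taken from \cite{Vas}, but no result of that paper is used in the proof.

\section{Prerequisites}

All graphs are countable and $K$ is a field with an involution. We follow \cite{AAS} for graphs and Leavitt path algebras. In particular, a path $e_1\ldots e_n$ satisfies $r(e_i)=s(e_{i+1})$. A vertex is \emph{singular} if it is a sink or an infinite emitter, and \emph{regular} otherwise.

\subsection{Boundary paths}
The space $\partial E$ consists of the infinite paths and the finite paths which end at a singular vertex. For a finite path $p$, the \emph{cylinder} $Z(p)$ is the set of boundary paths $px$ which start with $p$. A \emph{basic set} is a set
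\[Z(p\setminus S)=Z(p)\setminus\textstyle\bigcup_{e\in S}Z(pe),\]
where $S\subseteq s^{-1}(r(p))$ is finite, and $S$ is empty unless $r(p)$ is an infinite emitter. The basic sets form a basis of compact open sets for a Hausdorff topology \cite{Webster}. Every compact open set is a finite disjoint union of basic sets.

Write $y\sim_k z$ if $y=px$ and $z=qx$ for some $x\in\partial E$ and some paths with $|p|-|q|=k$. An \emph{exchange of degree $k$} is a homeomorphism $\theta$ between compact open sets which is locally of the form $qx\mapsto px$ with $|p|-|q|=k$. Exchanges can be inverted and composed, and degrees add.

The graph groupoid is $\{(y,k,z)\mid y\sim_kz\}$, and the sets $\{(\theta z,k,z)\mid z\in\operatorname{dom}\theta\}$ form a basis of its topology. Its Steinberg algebra is graded $*$-isomorphic to $L_K(E)$, with $pq^*$ corresponding to the characteristic function of the exchange $qx\mapsto px$ \cite[Example 3.2]{CS}. So, a compact open set $U$ gives a projection $1_U\in L_K(E)_0$. An exchange $V\to U$ of degree $k$ gives an element $\xi\in L_K(E)_k$ with $\xi^*\xi=1_V$ and $\xi\xi^*=1_U$.

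\begin{lemma}\label{criterion}
Let $G$ and $E$ be graphs and let $g:\partial G\to\partial E$ be a bijection such that
\begin{itemize}
\item[(a)] $gZ(v)$ is compact open for every vertex $v$ of $G$,
\item[(b)] $g(x)\mapsto g(ex)$ is an exchange of degree one for every edge $e$ of $G$, and
\item[(c)] $gy\sim_kgz$ implies $y\sim_kz$.
\end{itemize}
Then $g$ is a homeomorphism, and it induces a graded $*$-isomorphism $L_K(G)\to L_K(E)$ such that $1_U\mapsto 1_{gU}$.
\end{lemma}
\begin{proof}
By (a) and (b), $g$ maps cylinders, and hence basic sets, onto compact open sets. So, $g^{-1}$ is a continuous bijection from each compact set $gZ(v)$ onto $Z(v)$, and $g$ is a homeomorphism. By (b), conjugation by $g$ takes exchanges to exchanges of the same degree. Thus, $(y,k,z)\mapsto(gy,k,gz)$ is an open embedding of graded groupoids. It is onto by (c).
\end{proof}

\subsection{The talented monoid}
For an infinite emitter $v$ and a finite set $S\subseteq s^{-1}(v)$, let $v^S=v-\sum_{e\in S}ee^*$. Let $v^\emptyset=v$ for every vertex $v$. The commutative $\Gamma$-monoid $M_E^\Gamma$ has the generators $[v^S]$ and the relations
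\[[v]=\sum_{e\in s^{-1}(v)}t[r(e)]\quad(v\text{ regular}),\qquad
[v^S]=[v^{S'}]+\sum_{e\in S'\setminus S}t[r(e)]\quad(S\subsetneq S').\]
We write $a\leq b$ if $b=a+d$ for some $d$. An \emph{expansion} of a formal sum of terms $t^k[v^S]$ is obtained by applying the relations from left to right finitely many times. We use three facts due to Ara, Hazrat, Li and Sims \cite[Proposition 5.7, Corollary 5.8 and Lemma 5.9]{AHLS}, valid for all graphs.
\begin{itemize}
\item Sending $[v^S]$ to the class of the idempotent $v^S$ identifies $M_E^\Gamma$ with the $\Gamma$-monoid of classes of finitely generated graded projective $L_K(E)$-modules.
\item The monoid $M_E^\Gamma$ is cancellative.
\item Two formal sums are equal in $M_E^\Gamma$ if and only if they have a common expansion.
\end{itemize}

A nonempty sum is nonzero, so $\leq$ is a partial order. If $a_1+a_2=b_1+b_2$, sorting the terms of a common expansion by their origin gives elements $d_{ij}$ with $a_i=d_{i1}+d_{i2}$ and $b_j=d_{1j}+d_{2j}$. For the positive cone of a partially ordered abelian group, this property is equivalent to \emph{Riesz interpolation} \cite[Proposition 2.1]{Goodearl}: if $a_i\leq b_j$ for $i,j=1,2$, then there is $b$ with $a_i\leq b\leq b_j$ for $i,j=1,2$.

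For a compact open $U\subseteq\partial E$, let $[U]\in M_E^\Gamma$ be the class of $1_U$. This class is additive on disjoint unions, it is zero only if $U=\emptyset$, and an exchange of degree $k$ multiplies it by $t^k$. In particular, $[Z(p\setminus S)]=t^{|p|}[r(p)^S]$.

\begin{lemma}\label{match}
Let $U,V\subseteq\partial E$ be compact open.
\begin{enumerate}
\item If $[U]=t^k[V]$, then there is an exchange of degree $k$ from $V$ onto $U$.
\item If $a\leq[U]$, then $a=[A]$ for some compact open $A\subseteq U$.
\end{enumerate}
\end{lemma}
\begin{proof}
A partition into basic sets gives a formal sum with one term for each piece. Applying a relation to a term amounts to subdividing its piece. So, every expansion of the sum comes from a finer partition into basic sets.

In (1), a common expansion gives partitions $U=\bigsqcup Z(p_i\setminus S_i)$ and $V=\bigsqcup Z(q_i\setminus S_i)$ with $r(p_i)=r(q_i)$ and $|p_i|=|q_i|+k$. Map $q_ix$ to $p_ix$. In (2), write $[U]=a+d$, take a common expansion of the two sides, and let $A$ be the union of the pieces whose terms originate in $a$.
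\end{proof}

The \emph{generating interval} $D_E$ consists of the elements which lie below $\sum_{v\in V}[v]$ for some finite set $V$ of vertices. It contains the class of every idempotent of $L_K(E)_0$ and, by Lemma \ref{match}(2), nothing else. A \emph{$\POM^D$-isomorphism} is a $\Gamma$-monoid isomorphism $f:M_E^\Gamma\to M_F^\Gamma$ with $f(D_E)=D_F$. Hence, every graded ring isomorphism $\phi:L_K(E)\to L_K(F)$ induces a $\POM^D$-isomorphism $\ol\phi$.

\section{Composition S-NE graphs and their canonical forms}

From now on, $E$ and $F$ are countable composition S-NE graphs.

\subsection{Base points and rank}
A \emph{base point} is a singular vertex or a path $c^\infty=ccc\ldots$ for a cycle $c$. A graph is a composition S-NE graph exactly when it has finitely many base points and each boundary path has the form $px$ for a base point $x$. In such a graph, every closed path is a power of a cycle. The \emph{core} is the finite set of vertices which are singular or lie on a cycle.

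The space $\partial E$ is countable, locally compact and Hausdorff. By Baire's theorem, each of its nonempty closed subsets has an isolated point. So, each point $x$ has a Cantor--Bendixson \emph{rank} $\rho(x)$, the ordinal $\alpha$ such that $x$ is isolated in the $\alpha$-th derived set. We need only two of its properties.
\begin{itemize}
\item Homeomorphisms between open sets preserve rank.
\item Every point $x$ has a neighborhood in which all other points have rank less than $\rho(x)$.
\end{itemize}

Call $E$ \emph{tidy} if, for every base point $x$, all other points of $Z(s(x))$ have rank less than $\rho(x)$. This is a restriction only at infinite emitters. Indeed, it is trivial at a sink, and if $y\neq c^\infty$ is in $Z(s(c))$, then the points $c^ny\neq c^\infty$ have the rank of $y$ and converge to $c^\infty$.

In a tidy graph, the cylinder of a core vertex $v$ contains exactly one base point $x_v$, so no infinite emitter lies on a cycle. We write $\rho(v)$ for $\rho(x_v)$. This value is constant along a cycle.

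\subsection{Out-splits}
Let $s^{-1}(v)=S_1\sqcup S_2$, where both sets are nonempty and $S_1$ is finite. The \emph{out-split} graph $E'$ (see \cite{Williams, BP}) has two vertices $v_1,v_2$ in place of $v$. Each edge with range $v$ is replaced by two copies, with ranges $v_1$ and $v_2$. The edges of $S_i$, or their copies, get the source $v_i$.

Forgetting the subscripts is a bijection $\partial E'\to\partial E$. Its inverse labels a visit to $v$ by $1$ if the next edge is in $S_1$, and by $2$ otherwise. The bijection preserves lengths and commutes with deleting the first edge, so Lemma \ref{criterion} applies. We use it to identify the boundary path spaces, the algebras and the monoids of $E$ and $E'$. The base points stay the same, and $E'$ is a composition S-NE graph.

Under this identification, an out-split cuts the vertex cylinder $Z(v)$ into $\bigcup_{e\in S_1}Z(e)$ and the rest. After any number of out-splits, the edge cylinders are the sets $eB$, where $e$ is an edge of $E$ and $B\subseteq Z(r(e))$ is a current vertex cylinder.

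One out-split at each infinite emitter, with $S_1$ large enough, makes $E$ tidy. Out-splits of a tidy graph are tidy, and we identify their cores by means of the base points. So, the cylinder of a core vertex $v$ is always the vertex cylinder which contains $x_v$.

Let $v$ be a core vertex of a tidy graph. A compact open set $A$ is \emph{stable at $v$} if $x_v\in A\subseteq Z(v)$ and, in case $v$ is the source of a cycle $c$, also $cA\subseteq A$. For a path $p$ with source $v$, let $A_p=\{x\in Z(r(p))\mid px\in A\}$.

\begin{lemma}{\bf The Splitting Lemma.}\label{split}
Let $E$ be tidy and let $A$ be stable at $v$. There are finitely many out-splits after which the cylinder of $v$ is $A$. If $v$ is the source of a cycle $c$, then, for every proper prefix $p$ of $c$, the cylinder of $r(p)$ becomes $A_p$. The cylinders of the remaining core vertices of rank at least $\rho(v)$ do not change.
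\end{lemma}
\begin{proof}
The set $A$ is a Boolean combination of finitely many cylinders $Z(q)$. So, $A_p$ is $\emptyset$ or $Z(r(p))$ unless $p$ is a proper prefix of one of these paths $q$. Go through these finitely many prefixes $p$ in order of decreasing length. At the step for $p$, cut each current vertex cylinder into its parts inside and outside $A_p$.

Every nontrivial cut is an out-split. Indeed, each $A_{pe}$ is already a union of vertex cylinders, so each edge cylinder $eB$ lies inside or outside $A_p$. Thus, the cut divides the edges emitted by a vertex into two sets. One of the two parts contains no singular vertex, so it is a compact disjoint union of edge cylinders and its set of edges is finite.

In the end, $Z(u)$ has been cut by the sets $A_p$ with $r(p)=u$ and by no others. If $v$ is singular, the only such set for $u=v$ is $A$. If $p$ is a proper prefix of $c$, the sets for $u=r(p)$ are $A_p\subseteq A_{cp}\subseteq A_{c^2p}\subseteq\cdots$, and $x_u\in A_p$. So, the new cylinder of $u$ is $A_p$. Finally, if a path $p$ leads from $v$ to any other core vertex $u$, then $px_u\in Z(v)\setminus\{x_v\}$ and so $\rho(u)<\rho(v)$.
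\end{proof}

\subsection{Retilings}
Let $E$ be tidy. The \emph{region} of a core vertex $v$ is $Z(v)\setminus\{v\}$ if $v$ is singular, and it is $Z(v)\setminus Z(e)$ if $v$ emits the cycle edge $e$. The \emph{outer region} is the union of the cylinders of the vertices outside the core.

A \emph{tile of type $(w,k)$}, for $w$ in the core and $k\geq1$, is a compact open set of class $t^k[w]$. By Lemma \ref{match}, this means the image of $Z(w)$ under an exchange of degree $k$. A \emph{tiling} $\T$ is a partition of every region into tiles of specified types, subject to one condition: if a type $(w,k)$ with $k\geq2$ occurs anywhere, then the type $(w,k-1)$ occurs in the outer region.

Tilings exist. Consider the paths $p$ of positive length which end in the core, have no intermediate vertex in the core, and are not cycle edges. Since every boundary path reaches the core, their cylinders partition the regions. Give $Z(p)$ the type $(r(p),|p|)$. Deleting the first edge of $p$ verifies the condition. We call this the \emph{standard tiling}.

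A tiling $\T$ determines a graph $E_\T$, which we call a \emph{retiling} of $E$. For each type $(w,k)$ which occurs in the outer region, choose one outer tile $w_k$ of that type, and let $w_0=w$.
\begin{itemize}
\item The vertices of $E_\T$ are the core vertices of $E$ and the outer tiles.
\item The edges of $E_\T$ are the cycle edges of $E$ and one edge $e_T$ for each tile $T$.
\item The source of $e_T$ is $v$ if $T$ lies in the region of $v$, and it is $T$ if $T$ is outer. The range of $e_T$ is $w_{k-1}$ if $T$ has type $(w,k)$.
\end{itemize}
Thus, each core vertex $w$ has a \emph{spine} $\cdots\to w_2\to w_1\to w$, and every other edge outside the cycles goes to a spine directly from a core vertex or from a source. The edges of the last kind are the \emph{tails}. Up to isomorphism, $E_\T$ depends only on how many tiles of each type lie in each region.

\begin{proposition}\label{retile}
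The graph $E_\T$ is a countable composition S-NE graph, and there is a graded $*$-isomorphism $L_K(E_\T)\to L_K(E)$ which fixes every core vertex.
\end{proposition}
\begin{proof}
Let $G=E_\T$. Put $U_v=Z(v)\subseteq\partial E$ for a core vertex $v$ and $U_T=T$ for an outer tile $T$. These sets partition $\partial E$. For each tile $T$ of type $(w,k)$, fix an exchange $\theta_T:Z(w)\to T$ of degree $k$, and let $\theta_{w_0}$ be the identity of $Z(w)$. Each edge $e$ of $G$ now gives an exchange $\tau_e$ of degree one with domain $U_{r(e)}$:
\[\tau_e(x)=ex\ \text{ for a cycle edge }e,\qquad \tau_{e_T}=\theta_T\theta_{w_{k-1}}^{-1}\ \text{ for $T$ of type }(w,k).\]
By construction, for each vertex $u$ of $G$,
\begin{equation}\label{markov}
U_u\setminus\{\text{singular vertices of }E\}=\bigsqcup_{s(e)=u}\tau_e(U_{r(e)}).
\end{equation}

The region of a sink is empty, that of an infinite emitter is not compact, and that of a vertex on a cycle is compact. So, $G$ and $E$ have the same singular vertices. If $T$ has type $(w,k)$, then $e_T$ leads along a spine to $w$. If this $T$ lies in the region of $v$, then $\theta_T(x_w)\in Z(v)\setminus\{x_v\}$, so $\rho(w)<\rho(v)$. Hence, an infinite path of $G$ passes through edges $e_T$ only finitely many times. This shows that $G$ is a composition S-NE graph with the same cycles and base points as $E$. It is countable because $\partial E$ is.

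By (\ref{markov}), a point $x\in\partial E$ is either a singular vertex or equal to $\tau_e(x')$ for a unique $e$ and $x'$. Repeating this with $x'$ for as long as possible spells out a boundary path $\pi(x)$ of $G$. We have $\pi^{-1}(Z(u))=U_u$ and $\pi^{-1}(ez)=\tau_e(\pi^{-1}(z))$. The only preimage of a base point is that base point itself. This is clear for a singular vertex, and the preimage of $c^\infty$ is $\bigcap_nZ(c^n)=\{c^\infty\}$. Since every point of $\partial G$ has the form $px_v$, the map $\pi$ is bijective.

The inverse $g$ of $\pi$ satisfies (a) and (b) of Lemma \ref{criterion}. To check (c), let $y=px_v$ and $z=qx_w$. Then $gy\sim_{|p|}x_v$ and $gz\sim_{|q|}x_w$. So, $gy\sim_kgz$ implies that $x_v\sim_{k-|p|+|q|}x_w$ in $E$. Such a relation between base points depends only on the cycles. Hence, it holds in $G$ too, and $y\sim_kz$.
\end{proof}

\begin{definition}\label{canonical}
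A \emph{canonical form} $E_{\can}$ of $E$ is a retiling of a tidy graph obtained from $E$ by finitely many out-splits. We write $\phi_E:E\to E_{\can}$ for this series of operations, and also for the graded $*$-isomorphism $L_K(E)\to L_K(E_{\can})$ which it induces. We write $E\approx F$ if some canonical form of $E$ is isomorphic to some canonical form of $F$.
\end{definition}

\section{The main result and its corollaries}

\subsection{Three lemmas}
Let $f:M_E^\Gamma\to M_F^\Gamma$ be a $\POM^D$-isomorphism. A homeomorphism $h:\partial E\to\partial F$ \emph{lifts} $f$ if $[hU]=f[U]$ for all compact open $U$. A \emph{matching} is a finite list of pairs $(U_i,V_i)$ of compact open sets such that the sets $U_i\subseteq\partial E$ are disjoint, the sets $V_i\subseteq\partial F$ are disjoint, and $[V_i]=f[U_i]$.

\begin{lemma}{\bf The Lifting Lemma.}\label{lift}
For every matching, possibly empty, there is a lift $h$ of $f$ such that $hU_i=V_i$ for all $i$.
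\end{lemma}
\begin{proof}
Let $W\subseteq\partial E$ be compact open and let $U_0=W\setminus\bigcup U_i$. Since $f(D_E)=D_F$, there is a compact open set $Y\supseteq\bigcup V_i$ with $f[W\cup\bigcup U_i]\leq[Y]$. Cancellation gives $f[U_0]\leq[Y\setminus\bigcup V_i]$. By Lemma \ref{match}(2), we can add a pair $(U_0,V_0)$ to the matching. By the same lemma and cancellation, each $V_i$ splits into two sets with the classes $f[U_i\cap W]$ and $f[U_i\setminus W]$. This gives a finer matching in which $W$ is a union of members. Using $f^{-1}$, we can do the same for a compact open subset of $\partial F$.

Apply this step in turn to all of the countably many compact open subsets of the two spaces. Pair $U$ with $V$ if, at some stage, they are the unions of corresponding members. As $U_i$ is empty exactly when $V_i$ is, this is an isomorphism between the lattices of compact open sets, and $[V]=f[U]$. By Stone duality, it is induced by a homeomorphism.
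\end{proof}

\begin{lemma}{\bf The Orbit Lemma.}\label{orbit}
If $h$ lifts $f$, then $x\sim_ky$ if and only if $hx\sim_khy$.
\end{lemma}
\begin{proof}
Let $x\sim_ky$. Then $x$, $y$, $hx$ and $hy$ have the same rank. Let $U$ be a compact open neighborhood of $hx$ which contains no other point of that rank. Some exchange of degree $k$ maps a neighborhood $V$ of $y$ into $h^{-1}U$. So, $t^k[V]\leq[h^{-1}U]$, and applying $f$ gives $t^k[hV]\leq[U]$. By Lemma \ref{match}, some exchange of degree $k$ maps $hV$ into $U$. It preserves rank, so it sends $hy$ to $hx$. Thus, $hx\sim_khy$. For the converse, note that $h^{-1}$ lifts $f^{-1}$.
\end{proof}

\begin{lemma}{\bf The Interpolation Lemma.}\label{interp}
Let $v$ be the source of a cycle $c$ of length $m$ in a tidy graph, and let $A$ be stable at $v$. If an element $a$ of the monoid satisfies $t^ma\leq a$ and $t^{Lm}[A]\leq a\leq[A]$ for some $L\geq0$, then $a$ is the class of a set stable at $v$.
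\end{lemma}
\begin{proof}
We use induction on $L$. If $L=0$, then $a=[A]$. If $L\geq1$, then both $a$ and $t^m[A]$ lie below both $[A]$ and $t^{-(L-1)m}a$. By Riesz interpolation, there is $b$ such that
\[t^m[A]\leq b\leq[A]\qquad\text{and}\qquad t^{(L-1)m}b\leq a\leq b.\]
Write $b=[cA]+d$. By cancellation, $d\leq[A\setminus cA]$. So, Lemma \ref{match}(2) gives a compact open set $B$ of class $b$ with $cA\subseteq B\subseteq A$. As $cB\subseteq cA\subseteq B$, the set $B$ is stable. The induction hypothesis applies to $B$ and $L-1$.
\end{proof}

\subsection{The theorem and its proof}

\begin{theorem}\label{main}
For countable composition S-NE graphs $E$ and $F$, the following are equivalent.
\begin{enumerate}
\item There exists a $\POM^D$-isomorphism $f:M_E^\Gamma\to M_F^\Gamma$.
\item $E\approx F$.
\item The algebras $L_K(E)$ and $L_K(F)$ are graded $*$-isomorphic.
\end{enumerate}
Moreover, every $f$ as in $(1)$ is equal to $\ol{\phi_F^{-1}\iota\phi_E}$ for some canonical forms $\phi_E:E\to E_{\can}$ and $\phi_F:F\to F_{\can}$ and some graph isomorphism $\iota:E_{\can}\to F_{\can}$.
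\end{theorem}
\begin{proof}
Condition (2) implies (3) because the operations induce graded $*$-isomorphisms, and (3) implies (1) by the last paragraph of Section 2. It remains to prove the final sentence. We may replace $E$ and $F$ by out-splits at any time and transport $f$ accordingly. So, assume that both graphs are tidy. Let $h$ be a lift of $f$, which exists by Lemma \ref{lift}.

\smallskip
{\bf Step 1: pairing the cores.}
The relations $\sim_k$ determine the core in the following way.
\begin{itemize}
\item A point $y$ is a singular vertex exactly when there is no $z$ with $y\sim_1z$.
\item A point $y$ is an infinite path exactly when $y\sim_ky$ for some $k>0$. In this case, $y\sim_0x_v$ for exactly one vertex $v$ on a cycle: if $y=pc^\infty$, then $v$ lies $|p|$ steps before $s(c)$ on $c$.
\item For $v$ and $w$ on cycles, $x_v\sim_1x_w$ exactly when a cycle edge leads from $v$ to $w$.
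\end{itemize}
By Lemma \ref{orbit}, the condition $h(x_v)\sim_0x_{v'}$ therefore defines a bijection $v\mapsto v'$ between the cores. It preserves rank, it agrees with $h$ on the singular vertices, and it takes each cycle $c$ to a cycle $c'$ of the same length. Out-splits affect neither $h$ nor this bijection.

\smallskip
{\bf Step 2: arranging that $f[v]=[v']$ on the core.}
We treat the singular vertices and the cycles one at a time, in order of nonincreasing rank. By the last sentence of Lemma \ref{split}, no stage disturbs an earlier one. At each stage, the notation refers to the current graphs.

Let $v$ be singular. The set $A=Z(v)\cap h^{-1}Z(v')$ is stable at $v$ and $hA$ is stable at $v'$. Apply Lemma \ref{split} to both. Afterwards, $f[v]=f[A]=[hA]=[v']$.

Let $c$ be a cycle of length $m$ with source $v$. There is an exchange $\theta$ of degree zero which sends $h(x_v)$ to $x_{v'}$. For large $N$, the set $\theta hZ(c^N)$ is defined and contained in $Z(v')$. Being a neighborhood of $x_{v'}$, it contains $Z((c')^L)$ for some $L$. So, its class $a=t^{Nm}f[v]$ satisfies
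\[t^{Lm}[v']\leq a\leq[v'].\]
Also, $t^ma\leq a$ because $t^m[v]\leq[v]$. By Lemma \ref{interp}, there is a set $A$ of class $a$ which is stable at $v'$.

Apply Lemma \ref{split} to the stable sets $Z(c^{N+1})$ in $E$ and $c'A$ in $F$. Let $c=pq$ and $c'=p'q'$ with $|p|=|p'|<m$. The new cylinders of $r(p)$ and $r(p')$ are $Z(qc^N)$ and $q'A$, and
\[f[Z(qc^N)]=t^{|q|}a=[q'A].\]
So, $f[w]=[w']$ now holds for every vertex $w$ of $c$.

\smallskip
{\bf Step 3: transporting a tiling.}
If $e$ and $e'$ are corresponding cycle edges, then $f[Z(e)]=tf[r(e)]=[Z(e')]$. By cancellation, $f$ also matches the classes of the regions of $s(e)$ and $s(e')$. These pairs of sets and the pairs $(Z(v),Z(v'))$ for singular $v$ form a matching. Let $h_1$ be a lift of $f$ which respects it, as in Lemma \ref{lift}. For singular $v$, we have $h_1(v)=v'$, since these are the unique points of largest rank in their cylinders. Hence, $h_1$ maps each region of $E$, including the outer one, onto the corresponding region of $F$.

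Let $\T$ be the standard tiling of $E$. If $T\in\T$ has type $(w,k)$, then $[h_1T]=t^kf[w]=t^k[w']$. So, the sets $h_1T$, with the types $(w',k)$, form a tiling $\T'$ of $F$. Choosing corresponding spines, we obtain a graph isomorphism $\iota:E_\T\to F_{\T'}$ given by $v\mapsto v'$ and $T\mapsto h_1T$. Let $E_{\can}=E_\T$ and $F_{\can}=F_{\T'}$.

By Proposition \ref{retile}, the map $\phi_F^{-1}\iota\phi_E$ sends each core vertex $v$ to $v'$. So, $\ol{\phi_F^{-1}\iota\phi_E}$ agrees with $f$ on the classes of the core vertices. The cylinder of any other vertex is a finite disjoint union of tiles, so the two maps agree on the classes of all vertices. By cancellation, they also agree on every $[v^S]$. Thus, they are equal.
\end{proof}

The \emph{diagonal} of $L_K(E)$ is the span of the elements $pp^*$ or, equivalently, of the projections $1_U$.

\begin{corollary}
The conditions of Theorem \ref{main} hold if and only if $L_K(E)$ and $L_K(F)$ are isomorphic as graded rings. Every $f$ as in $(1)$ is induced by a graded $*$-isomorphism which maps the diagonal onto the diagonal. In particular, the GCC holds for finite graphs with disjoint cycles.
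\end{corollary}
\begin{proof}
A graded ring isomorphism gives (1). The isomorphisms used in Theorem \ref{main} all come from Lemma \ref{criterion}, so they preserve the diagonal. A finite graph with disjoint cycles is a composition S-NE graph.
\end{proof}

\subsection{Relation to the canonical forms of Va\v s}
The next example explains why Definition \ref{canonical} departs from \cite{Vas}.

\begin{example}\label{counter}
Let $E$ be the first and $F$ the second graph below.
\[
\xymatrix{a\ar[r]&u\ar[r]&v\ar@(ul,ur)\ar[r]&w\ar@(ul,ur)\\&b\ar[u]&&}
\qquad\qquad
\xymatrix{a\ar[r]&b\ar[r]&u\ar[r]&v\ar@(ul,ur)\ar[r]&w\ar@(ul,ur)\\&&&&y\ar[u]}
\]
Both monoids are generated by $[v]$ and $[w]$, subject to $[v]=t[v]+t[w]$ and $[w]=t[w]$. The classes of the identities are
\[(1+t+2t^2)[v]+[w]\qquad\text{and}\qquad(1+t+t^2+t^3)[v]+2[w].\]
They are equal because $t^2[v]=t^3[v]+[w]$, so condition (1) holds. In fact, $F$ is a retiling of $E$: split the standard tile $Z(a)$ of type $(v,2)$ into a tile of type $(v,3)$ and a tile of type $(w,1)$.

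Now follow the recipe of \cite[Sections 4.8 and 4.9]{Vas}, whose terminology we use in this paragraph. Both graphs are direct-exit 2-S-NE graphs with a single exit-emitter. Their quotients, the subgraphs on $\{a,b,u,v\}$, are already arranged as a spine with tails. Extending the spine requires a tail at $v$. Neither graph has one, so both are I-plus-reduced. The remaining steps of the recipe are reductions, cuts and exit moves, and none of these changes the quotient. The quotient of $E$ has two sources and the quotient of $F$ has one. Hence, no canonical form which the recipe produces from $E$ is isomorphic to one which it produces from $F$. The step of the argument which fails for these graphs is the Quotient Proposition \cite[Proposition 4.14]{Vas}.
\end{example}

One can also read condition (2) of \cite{Vas} more broadly, by counting every canonical graph which can be reached from $E$ by graph operations as a canonical form of $E$. If retilings are among the operations, then (1) implies that every canonical form of $F$ in the sense of \cite{Vas} is also one of $E$, and $f$ is realized through it. This is a special case of our last statement.

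\begin{corollary}\label{anyform}
Let $E$, $F$ and $G$ be countable composition S-NE graphs, and let $\psi_F:F\to G$ be any operation which induces a graded $*$-isomorphism. For every $\POM^D$-isomorphism $f:M_E^\Gamma\to M_F^\Gamma$, there is a finite series $\psi_E:E\to G$ of out-splits, retilings, their inverses and a graph isomorphism such that $f=\ol{\psi_F^{-1}\psi_E}$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} to $\ol{\psi_F}f:M_E^\Gamma\to M_G^\Gamma$.
\end{proof}

\end{document}
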